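\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem{compa}[teo]{Compatibility conditions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\kap}{\vec{\kappa}}
\newcommand{\Hol}{C^{\frac{4+\alpha}{4},4+\alpha}}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{Elastic flow of networks:\\ an elementary proof of short-time existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $q$ curves in $\R^n$ that have one end fixed, meet at a free junction, and move by the $L^2$-gradient flow of the penalized elastic energy. Dall'Acqua, Lin and Pozzi derived short-time existence for this flow from Solonnikov's theory of parabolic systems. We prove their theorem without quoting any result on parabolic equations. If the initial curves are parametrized by arc-length, the linearized operator is $\pa_t+\pa_x^4$ on every curve, and odd reflection expresses each curve through the path of the junction. The remaining junction condition is Abel's integral equation for this path, and its matrix is invertible exactly when the tangents are not collinear. One contraction argument then yields existence, instant smoothing and, for compatible smooth data, smoothness up to the initial time.
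\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:[0,1]\to\R^n$, $n\ge2$, be a regular curve, with arc-length derivative $\pa_s=|\pa_xf|^{-1}\pa_x$ and curvature vector $\kap=\pa_s^2f$. Its elastic energy, penalized by length, is
\[
\mathcal E_\lambda(f)=\int_0^1\Big(\frac12|\kap|^2+\lambda\Big)|\pa_xf|\,dx,\qquad\lambda\ge0 .
\]
A $q$-network consists of regular curves $f_1,\dots,f_q$ that issue from a common point, the junction, and end at prescribed points $P_1,\dots,P_q$. Its elastic flow is the $L^2$-gradient flow of $\sum_i\mathcal E_{\lambda_i}(f_i)$, in which the junction is free to move.

Elastic flows with junctions were proposed by Barrett, Garcke and N\"urnberg \cite{BGN}. Short-time existence for planar networks of three curves is due to Garcke, Menzel and Pluda, in H\"older spaces \cite{GMP} and in Sobolev spaces \cite{GMP2}. Dall'Acqua, Lin and Pozzi \cite{DLP} treated arbitrary $n$ and $q$, and also obtained solutions that are smooth up to $t=0$, as needed in their long-time analysis \cite{DLP2}. Recently Benatti and Pluda \cite{BP} have covered, in Sobolev spaces, a large class of higher-order flows of planar networks. See \cite{MPP} for a survey.

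The existence proofs in \cite{GMP,GMP2,DLP,BP} follow one plan. One linearizes, verifies the complementary (Lopatinskii--Shapiro) condition, invokes Solonnikov's theory of general parabolic boundary value problems \cite{Sol}, and applies the contraction principle. The verification is algebraic in \cite{DLP}, while \cite{GMP} has a shorter energy argument. In either case the solution of the coupled linear problem, and its estimate, come from the monograph \cite{Sol}.

Our purpose is to show that the existence theorems of \cite{DLP} need none of this theory. The boundary conditions are special enough for the linear problem to be solved directly. The only outside tools are the contraction principle, the implicit function theorem and interpolation inequalities in one variable.

\subsection{Main results}

Throughout, $i$ and $k$ label curves unless stated otherwise, $\lambda_i\ge0$ are fixed, $v^\perp=v-\langle v,\pa_sf\rangle\pa_sf$, and $\nabla_sv=(\pa_sv)^\perp$. The flow equation is
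\begin{equation}\label{eq:flow}
(\pa_tf_i)^\perp=V_i(f_i):=-\nabla_s^2\kap_i-\frac12|\kap_i|^2\kap_i+\lambda_i\kap_i ,
\end{equation}
and at every time the network has to satisfy
\begin{equation}\label{eq:bcgeo}
\left\{\begin{aligned}
&f_i(1)=P_i,\qquad f_i(0)=f_k(0),\qquad\kap_i(0)=\kap_i(1)=0\qquad\text{for all }i,k,\\
&\sum_{i=1}^q(\nabla_s\kap_i-\lambda_i\pa_sf_i)(0)=0 .
\end{aligned}\right.
\end{equation}

\begin{defi}[Non-collinearity condition (NC)]
A network satisfies (NC) if its tangents $\pa_sf_1(0),\dots,\pa_sf_q(0)$ span a space of dimension at least two.
\end{defi}

The following is the main result of \cite{DLP}, Theorem~1.2 there. The parabolic H\"older space is defined in Appendix~\ref{sec:fs}.

\begin{teo}[Geometric existence]\label{teo:geo}
Let $n\ge2$, $q\ge3$, $\alpha\in(0,1)$ and $P_1,\dots,P_q\in\R^n$. Let $f_{0,i}\in C^{4,\alpha}([0,1];\R^n)$ be regular curves satisfying \eqref{eq:bcgeo} and (NC). Suppose that, for some real numbers $\varphi_{0,i}$ and all $i,k$,
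\begin{equation}\label{eq:ccgeo}
\begin{aligned}
\nabla_s^2\kap_{0,i}&=0&&\text{at }x=1,\\
-\nabla_s^2\kap_{0,i}+\varphi_{0,i}\pa_sf_{0,i}&=-\nabla_s^2\kap_{0,k}+\varphi_{0,k}\pa_sf_{0,k}&&\text{at }x=0 .
\end{aligned}
\end{equation}
Then for some $T>0$ there are regular curves
\[
f_i\in\Hol([0,T]\times[0,1];\R^n)\cap C^\infty((0,T]\times[0,1];\R^n)
\]
that satisfy \eqref{eq:flow}, \eqref{eq:bcgeo} and (NC) for all $t\in[0,T]$, with $f_i(0,\cdot)=f_{0,i}\circ\phi_i$ for orientation preserving $C^{4,\alpha}$-diffeomorphisms $\phi_i$ of $[0,1]$.
\end{teo}

In \cite{DLP} the numbers $\varphi_{0,i}$ are specified by a formula, which we do not need. We also obtain the smooth version of the theorem.

\begin{teo}[Smooth geometric existence]\label{teo:geosmooth}
Let $f_{0,i}\in C^\infty([0,1];\R^n)$ be regular curves satisfying (NC). Suppose that, for some tangential velocity of the form \eqref{eq:tang}, their arc-length parametrizations satisfy the Compatibility conditions~\ref{compa} of every order. Then the conclusion of Theorem~\ref{teo:geo} holds with $f_i\in C^\infty([0,T]\times[0,1];\R^n)$ and smooth $\phi_i$.
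\end{teo}

This contains \cite[Theorem~1.3]{DLP}. Indeed, the tangential velocity \cite[(2.1)]{DLP} is of the form \eqref{eq:tang}, and the linear change of variable from constant speed to unit speed preserves the compatibility conditions. The uniqueness statements of \cite{DLP} are separate from these two theorems and are not discussed here.

The proof rests on three observations.
\begin{enumerate}
\item The tangential velocity can be adapted to the initial network so that its arc-length parametrization is an admissible initial datum. The linear operator is then $\pa_t+\pa_x^4$ on every curve.
\item Once the displacement $p(t)$ of the junction is prescribed, the linear problem splits into scalar problems that are solved by odd reflection. Up to a small remainder, the third order condition becomes Abel's equation
\[
c\,M\int_0^t\frac{p'(\tau)}{(t-\tau)^{3/4}}\,d\tau=b(t).
\]
Here $c>0$, and $M$ is the sum of the normal projections at the junction. Condition (NC) says precisely that $M$ is invertible.
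\item Higher regularity needs no further linear estimate. Smoothness in $t$ comes from a parameter in the contraction. Smoothness in $x$ follows by reading the flow as an ordinary differential equation in $x$.
\end{enumerate}

The individual tools have precedents. The form of the analytical problem, including the condition $\pa_x^2f_i=0$, is taken from \cite{GMP,DLP}. The test functions in our proof of linear uniqueness are those of the energy argument in \cite{GMP}. Reduction to an Abel equation is classical for the heat equation. For dispersive equations, fractional integrals were used in a similar way on the half-line \cite{CK} and on star graphs \cite{Cav,CCG}. Lemma~\ref{lem:kernel} combines two classical estimates, a Schauder estimate for data that are H\"older continuous in time (cf.\ \cite{Sin}) and the theorem of Hardy and Littlewood on fractional integrals \cite{HL}; we prove both by the usual dyadic decomposition. The parameter trick is due to Angenent \cite{Ang}, and has been applied to elastic flows in, for instance, \cite{DS,BP}.

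\subsection{Structure of the article}

Section~\ref{sec:ap} fixes the tangential velocity and states an existence theorem for the resulting system. Section~\ref{sec:proof} proves it, and Section~\ref{sec:geo} deduces Theorems~\ref{teo:geo} and~\ref{teo:geosmooth}. Two standard facts on H\"older norms are proved in the appendix.

\section{The analytical problem}\label{sec:ap}

We parametrize the $i$-th curve over $[0,\ell_i]$, where $\ell_i$ is its initial length. By the chain rule, $V_i(f_i)+|\pa_xf_i|^{-4}(\pa_x^4f_i)^\perp$ is a smooth function of $\pa_xf_i\ne0$, $\pa_x^2f_i$ and $\pa_x^3f_i$. Choose smooth functions $\psi_i:\R\times(\R^n\setminus\{0\})\times\R^n\times\R^n\to\R$ and take the tangential velocity
\begin{equation}\label{eq:tang}
\varphi_i=-\frac{\langle\pa_x^4f_i,\pa_sf_i\rangle}{|\pa_xf_i|^4}+\psi_i(x,\pa_xf_i,\pa_x^2f_i,\pa_x^3f_i).
\end{equation}
This leads to the equation
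\begin{equation}\label{eq:pde}
\pa_tf_i=G_i(f_i):=V_i(f_i)+\varphi_i\pa_sf_i=-\frac{\pa_x^4f_i}{|\pa_xf_i|^4}+h_i(x,\pa_xf_i,\pa_x^2f_i,\pa_x^3f_i),
\end{equation}
where $h_i$ is smooth on the domain of $\psi_i$. At a point where $\pa_x^2f_i=0$ we have $\kap_i=0$ and $\nabla_s\kap_i=E(\pa_xf_i)\pa_x^3f_i$, with $E(z)=|z|^{-3}(\mathrm{Id}-|z|^{-2}z\otimes z)$. We therefore impose the boundary conditions
\begin{gather}
f_i(t,\ell_i)=P_i,\qquad f_i(t,0)=f_k(t,0),\qquad\pa_x^2f_i(t,0)=\pa_x^2f_i(t,\ell_i)=0,\label{eq:bclin}\\
B(f):=\sum_{i=1}^q\Big(E(\pa_xf_i)\pa_x^3f_i-\lambda_i\frac{\pa_xf_i}{|\pa_xf_i|}\Big)\Big|_{x=0}=0.\label{eq:bcthird}
\end{gather}
Whatever the $\psi_i$, if regular curves $f_i$ solve \eqref{eq:pde}--\eqref{eq:bcthird}, then the curves $f_i(t,\ell_ix)$, $x\in[0,1]$, solve \eqref{eq:flow} and \eqref{eq:bcgeo}.

\begin{compa}\label{compa}
An initial datum $\gamma=(\gamma_1,\dots,\gamma_q)$ satisfies the conditions of order zero if it satisfies \eqref{eq:bclin}, \eqref{eq:bcthird} and
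\begin{equation}\label{eq:cc}
G_i(\gamma_i)(\ell_i)=0,\qquad G_i(\gamma_i)(0)=G_k(\gamma_k)(0)\qquad\text{for all }i,k.
\end{equation}
For smooth $\gamma$, equation \eqref{eq:pde} determines recursively a formal solution $\gamma+\sum_{m\ge1}t^m\gamma^{[m]}(x)$. The conditions of every order hold if it satisfies \eqref{eq:bclin} and \eqref{eq:bcthird} in the sense of formal power series in $t$.
\end{compa}

\begin{teo}\label{teo:pde}
Let $\gamma_i\in C^{4,\alpha}([0,\ell_i];\R^n)$ satisfy $|\gamma_i'|\equiv1$, (NC) and the compatibility conditions of order zero. Then for some $T>0$ there are regular curves $f_i\in\Hol([0,T]\times[0,\ell_i];\R^n)$ solving \eqref{eq:pde}--\eqref{eq:bcthird} with $f_i(0,\cdot)=\gamma_i$. They satisfy (NC) on $[0,T]$ and are smooth on $(0,T]\times[0,\ell_i]$. If $\gamma$ is smooth and satisfies the compatibility conditions of every order, they are smooth on $[0,T]\times[0,\ell_i]$.
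\end{teo}

\section{Proof of Theorem \ref{teo:pde}}\label{sec:proof}

Put $\theta=\alpha/4\in(0,\frac14)$ and let $0<T\le1$. Constants may depend on the data of Theorem~\ref{teo:pde}, but never on $T$. We write $[\,\cdot\,]_{\mu,x}$ and $[\,\cdot\,]_{\mu,t}$ for the $\mu$-H\"older seminorm in one variable, taken uniformly in the other. For functions $v(t,x)$, $b(t)$ and $u(t,x)$ with $t\in[0,T]$ we set
\begin{gather*}
\|v\|_\alpha=\sup|v|+[v]_{\alpha,x}+[v]_{\theta,t},\qquad|b|_*=\sup|b|+[b]_{\theta+\frac14,t},\\
\|u\|=\|\pa_tu\|_\alpha+\|\pa_x^4u\|_\alpha .
\end{gather*}
The norm of a tuple is the sum of the norms of its entries. For functions with $u(0,\cdot)=0$, Lemma~\ref{lem:interp} shows that $\|u\|$ is equivalent to the $\Hol$-norm and that
\begin{equation}\label{eq:small}
\sum_{j=1}^3\|\pa_x^ju\|_\alpha+|\pa_xu(\cdot,0)|_*\le CT^\theta\|u\|,\qquad|\pa_x^3u(\cdot,0)|_*\le C\|u\| .
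\end{equation}

\subsection{The linear problem on one curve}

The fundamental solution of $\pa_t+\pa_x^4$ on the line is
\[
K_\tau(y)=\frac1{2\pi}\int_\R e^{\mathrm i\xi y-\tau\xi^4}\,d\xi=\tau^{-1/4}K_1(\tau^{-1/4}y).
\]
Here $K_1$ is an even Schwartz function with integral one. We write $*$ for convolution in space. The next lemma is the only Schauder estimate in the paper. We use it with $\nu=0$ for the curves and with $\nu=\frac14$ for the junction.

\begin{lemma}\label{lem:kernel}
Let $\nu\in\{0,\frac14\}$, and let $F$ be a Borel function on $[0,T]\times\R$ with $F(0,\cdot)=0$ and $A:=[F]_{\theta+\nu,t}<\infty$. Then
\[
w(t,\cdot)=\int_0^t\tau^{-\nu}K_\tau*F(t-\tau,\cdot)\,d\tau
\]
is differentiable in $t$, with $\pa_tw(0,\cdot)=0$ and $\|\pa_tw\|_\alpha\le CA$.
\end{lemma}

\begin{proof}
Extend $F$ by $0$ for $t<0$ and by $F(T,\cdot)$ for $t>T$. Let $r$ run through $1,\frac12,\frac14,\dots$, and choose a smooth $\eta$ supported in $[\frac12,2]$ with $\sum_r\eta(\tau/r)=1$ for $0<\tau\le1$. Then $w=\sum_rw_r$ on $[0,T]\times\R$, where $w_r$ is the space-time convolution of $F$ with the Schwartz function $k_r(\tau,y)=\eta(\tau/r)\tau^{-\nu}K_\tau(y)$. By scaling, $\pa_\tau^a\pa_y^jk_r$ has $L^1(\R^2)$-norm $C_{a,j}\,r^{1-\nu-a-j/4}$. If $a\ge1$, its integral in $\tau$ vanishes, so
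\begin{align*}
|\pa_t^a\pa_x^jw_r(t,x)|&=\Big|\iint\pa_\tau^a\pa_y^jk_r(\tau,y)\big(F(t-\tau,x-y)-F(t,x-y)\big)\,d\tau\,dy\Big|\\
&\le CA\,r^{1+\theta-a-j/4}.
\end{align*}
Thus $\sum_r\pa_tw_r$ converges uniformly, its sum is $\pa_tw$, and $|\pa_tw|\le CA$. Each term vanishes at $t=0$, because $w_r=0$ for $t\le r/2$. If $|t-t'|\le\delta$ and $|x-x'|^4\le\delta$, the cases $(a,j)=(1,0),(2,0),(1,1)$ give
\[
|\pa_tw(t,x)-\pa_tw(t',x')|\le CA\Big(\sum_{r\le\delta}r^\theta+\sum_{r>\delta}\big(\delta r^{\theta-1}+\delta^{1/4}r^{\theta-1/4}\big)\Big)\le CA\delta^\theta,
\]
since $0<\theta<\frac14$.
\end{proof}

For $F$ on $[0,T]\times[0,\ell]$, let $\tilde F$ be the function that is odd and $2\ell$-periodic in $x$ and equals $F$ for $0<x<\ell$. It may jump at the points of $\ell\Z$. This does no harm, since Lemma~\ref{lem:kernel} asks for no regularity in $x$. Define
\[
(SF)(t,\cdot)=\int_0^tK_\tau*\tilde F(t-\tau,\cdot)\,d\tau .
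\]

\begin{lemma}\label{lem:hinged}
Let $\|F\|_\alpha<\infty$ and $F(0,0)=F(0,\ell)=0$. Then on $[0,T]\times[0,\ell]$ the function $u=SF$ satisfies $\|u\|\le C\|F\|_\alpha$ and
\[
\pa_tu+\pa_x^4u=F,\qquad u(0,\cdot)=0,\qquad u=\pa_x^2u=0\ \text{ at }x=0,\ell .
\]
\end{lemma}

\begin{proof}
By the assumption at the corners, $F_0:=\tilde F(0,\cdot)$ is $\alpha$-H\"older on $\R$. Split $\tilde F=F_0+(\tilde F-F_0)$. The first part contributes to $\pa_tu$ the term
\[
(K_t*F_0)(x)=\int_\R K_1(y)F_0(x-t^{1/4}y)\,dy ,
\]
whose norm $\|\cdot\|_\alpha$ is at most $C\|F\|_\alpha$ because $|t^{1/4}-t'^{1/4}|\le|t-t'|^{1/4}$. Lemma~\ref{lem:kernel} with $\nu=0$ applies to the second part. Hence $\|\pa_tu\|_\alpha\le C\|F\|_\alpha$.

By Duhamel's principle, $\pa_x^4u=\tilde F-\pa_tu$ in the sense of distributions, and by continuity in $t$ this holds on $\R$ for each fixed $t$. So $u(t,\cdot)\in C^3(\R)$. Being odd about $0$ and about $\ell$, it satisfies the boundary conditions. On $[0,\ell]$ the same identity shows that $u(t,\cdot)\in C^4$ and $\|\pa_x^4u\|_\alpha\le C\|F\|_\alpha$.
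\end{proof}

\subsection{The linear problem on the network}

Let $\Pi_i=E(\gamma_i'(0))$, the orthogonal projection onto the normal space of $\gamma_i$ at the junction, and let $M=\sum_i\Pi_i$. The form $\langle Mv,v\rangle=\sum_i|\Pi_iv|^2$ vanishes only if $v$ is parallel to every $\gamma_i'(0)$. By (NC), $M$ is therefore invertible.

We look for $f$ in the form $\gamma+u$, and use the following Banach spaces.
\begin{itemize}
\item $X_T$ consists of the tuples $u=(u_i)$, $u_i\in\Hol([0,T]\times[0,\ell_i];\R^n)$, that vanish at $t=0$ and satisfy \eqref{eq:bclin} with $0$ in place of $P_i$. The norm is $\|u\|$.
\item $Y_T$ consists of the pairs $(F,b)$, with $F_i:[0,T]\times[0,\ell_i]\to\R^n$ and $b:[0,T]\to\R^n$, that have finite norm $\|F\|_\alpha+|b|_*$ and satisfy $F_i(0,\ell_i)=0$, $F_i(0,0)=F_k(0,0)$ and $b(0)=0$.
\end{itemize}
By \eqref{eq:small}, a bounded linear map $L:X_T\to Y_T$ is defined by
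\[
Lu=\Big((\pa_tu_i+\pa_x^4u_i)_{i=1}^q,\ \sum_{i=1}^q\Pi_i\pa_x^3u_i(\cdot,0)\Big).
\]

\begin{teo}\label{teo:lin}
There are $T_0,C_0>0$ such that, for $T\le T_0$, the map $L$ is bijective and $\|L^{-1}\|\le C_0$.
\end{teo}

\begin{proof}
Let $\chi_i(x)=1-x/\ell_i$, and let $S_i$ be the operator $S$ for $\ell=\ell_i$. We write $(a\star g)(t)=\int_0^ta(\tau)g(t-\tau)\,d\tau$ for convolution in time.

\smallskip
\underline{Reduction to the junction.}
Given $(F,b)\in Y_T$, let $v$ be the common value of the $F_i(0,0)$. By Lemma~\ref{lem:hinged}, the functions $t\chi_iv+S_i(F_i-\chi_iv)$ form an element of $X_T$ of norm at most $C\|F\|_\alpha$, whose image under $L$ has first component $F$. Subtracting it, we may assume that $F=0$.

Let $p\in C^1([0,T];\R^n)$ satisfy $p(0)=p'(0)=0$ and $\|p'\|_\alpha<\infty$, and set
\begin{equation}\label{eq:ansatz}
u_i=\chi_ip-S_i(\chi_ip').
\end{equation}
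By Lemma~\ref{lem:hinged} again, $u\in X_T$, $\|u\|\le C\|p'\|_\alpha$ and $\pa_tu_i+\pa_x^4u_i=0$. It remains to choose $p$ so that $\sum_i\Pi_i\pa_x^3u_i(\cdot,0)=b$.

Since $\|K_\tau'''\|_{L^1}=C\tau^{-3/4}$ is integrable at $0$, we may differentiate \eqref{eq:ansatz} three times under the integral. This gives $\pa_x^3u_i(\cdot,0)=a_i\star p'$ with $a_i(\tau)=-(K_\tau'''*\tilde\chi_i)(0)$. The function $\tilde\chi_i$ is a sawtooth, with distributional derivative $-1/\ell_i+2\sum_{m\in\Z}\delta_{2m\ell_i}$. As $\int K_\tau''=0$, we find
\[
a_i(\tau)=-2\sum_{m\in\Z}K_\tau''(2m\ell_i)=c\,\tau^{-3/4}+\rho_i(\tau),\qquad c=\frac1\pi\int_\R\xi^2e^{-\xi^4}d\xi>0 .
\]
The singular term comes from $m=0$ and is the same for all curves. Because $K_1$ is a Schwartz function, the sum $\rho_i$ of the other terms belongs to $C^1([0,1])$ and vanishes at $0$. With $\rho=\sum_i\rho_i\Pi_i$, the equation for $p$ is
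\begin{equation}\label{eq:abel}
cM\,(\tau^{-3/4}\star p')+\rho\star p'=b .
\end{equation}

\smallskip
\underline{Solution of Abel's equation.}
Take $p=\tau^{-1/4}\star\beta$, where $\beta(0)=0$ and $|\beta|_*<\infty$. Lemma~\ref{lem:kernel}, with $\nu=\frac14$ and $F(t,x)=\beta(t)$, shows that $p(0)=p'(0)=0$ and $\|p'\|_\alpha\le C|\beta|_*$. By Euler's beta integral, $\tau^{-3/4}\star\tau^{-1/4}$ is the constant $\sqrt2\,\pi$, so
\[
\tau^{-3/4}\star p'=(\tau^{-3/4}\star p)'=\sqrt2\,\pi\beta .
\]
Thus \eqref{eq:abel} reads $\sqrt2\,\pi cM\beta+\rho\star p'=b$. The term $\rho\star p'$ is linear in $\beta$, vanishes at $t=0$ and has derivative $\rho'\star p'$. Hence $|\rho\star p'|_*\le CT|\beta|_*$. Since $M$ is invertible, for small $T$ a Neumann series gives a solution with $|\beta|_*\le C|b|_*$. Then $Lu=(0,b)$ and $\|u\|\le C|b|_*$.

\smallskip
\underline{Uniqueness.}
Let $Lu=0$, and let $p(t)$ be the common value of the $u_i(t,0)$. Two integrations by parts give
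\[
\frac12\frac{d}{dt}\sum_i\int_0^{\ell_i}|\Pi_iu_i|^2dx=\Big\langle\sum_i\Pi_i\pa_x^3u_i(t,0),p(t)\Big\rangle-\sum_i\int_0^{\ell_i}|\Pi_i\pa_x^2u_i|^2dx\le0 .
\]
Hence $\Pi_iu_i=0$ for all $i$. It follows that $Mp=0$, and so $p=0$. The same computation without the $\Pi_i$ now gives $u=0$.
\end{proof}

\subsection{Existence by the contraction principle}

With a view to regularity, we solve $\pa_tf=\sigma G(f)$ for all $\sigma$ close to $1$ at once. Here $G=(G_i)_i$. Set
\[
\Phi_\sigma(u)=\big(\pa_tu-\sigma G(\gamma+u),\ B(\gamma+u)\big).
\]

\begin{lemma}\label{lem:nonlin}
For every $R>0$ there are $T_R,C_R>0$ with the following property. For $T\le T_R$, $\sigma\in(0,2)$ and $u\in X_T$ with $\|u\|\le R$, the network $f=\gamma+u$ is regular and satisfies (NC) at all times, $\Phi_\sigma(u)$ lies in $Y_T$ and depends smoothly on $(\sigma,u)$, and
\begin{equation}\label{eq:deriv}
\|D\Phi_\sigma(u)-L\|\le C_R\big(T^\theta+|\sigma-1|\big).
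\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:small}, $|\pa_xf_i-\gamma_i'|\le CRT^\theta$. For small $T$ this gives (NC) and $|\pa_xf_i|\ge\frac12$. So $G$ and $B$ are obtained by applying smooth functions to $x$ and to derivatives of $f$, and these arguments range in a fixed compact subset of the domain of those functions. After a cut-off, Lemma~\ref{lem:comp} shows that $\Phi_\sigma(u)$ has finite norm and is smooth in $(\sigma,u)$. It lies in $Y_T$ by \eqref{eq:cc} and $B(\gamma)=0$.

For $w\in X_T$, the components of $D\Phi_\sigma(u)w-Lw$ are
\[
\big(\sigma|\pa_xf_i|^{-4}-1\big)\pa_x^4w_i+\sum_{j=1}^3A_{ij}\pa_x^jw_i
\]
and
\[
\sum_i\Big(\big(E(\pa_xf_i)-\Pi_i\big)\pa_x^3w_i+A_{i0}\pa_xw_i\Big)\Big|_{x=0}.
\]
The matrices $A_{ij}$, $j\ge1$, involve derivatives of $f_i$ up to order four, and $A_{i0}$ involves only $\pa_xf_i(\cdot,0)$ and $\pa_x^3f_i(\cdot,0)$. So $\|A_{ij}\|_\alpha+|A_{i0}|_*\le C_R$, by Lemma~\ref{lem:comp} and \eqref{eq:small}. Since $|\gamma_i'|=1$ and $E(\gamma_i'(0))=\Pi_i$, the same two results give
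\[
\big\||\pa_xf_i|^{-4}-1\big\|_\alpha+\big|E(\pa_xf_i(\cdot,0))-\Pi_i\big|_*\le C_RT^\theta .
\]
Applying \eqref{eq:small} to $w$ yields \eqref{eq:deriv}.
\end{proof}

Let $R=1+4C_0\|G(\gamma)\|_\alpha$, which does not depend on $T$. Fix $T\le\min\{T_0,T_R\}$ and $\varepsilon\in(0,1)$ with $C_0C_R(T^\theta+\varepsilon)\le\frac12$. For $|\sigma-1|\le\varepsilon$ consider
\[
\Psi_\sigma(u)=u-L^{-1}\Phi_\sigma(u)
\]
on the closed ball of radius $R$ in $X_T$. By \eqref{eq:deriv} we have $\|D\Psi_\sigma\|\le\frac12$ there, and $\|\Psi_\sigma(0)\|\le2C_0\|G(\gamma)\|_\alpha<R/2$. So $\Psi_\sigma$ is a contraction of this ball into its interior, and $\Phi_\sigma$ has exactly one zero $u^\sigma$ in the ball.

From now on we write $u=u^1$. The network $f=\gamma+u$ is regular, solves \eqref{eq:pde}--\eqref{eq:bcthird} and satisfies (NC). Only its smoothness remains to be shown.

\subsection{Parabolic smoothing}

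The operator $D\Phi_\sigma(u^\sigma)=L(\mathrm{Id}-D\Psi_\sigma(u^\sigma))$ is invertible. By the implicit function theorem, $\sigma\mapsto u^\sigma\in X_T$ is smooth. For $1-\varepsilon\le\sigma\le1$, the map $(t,x)\mapsto u(\sigma t,x)$ belongs to $X_T$, has norm at most $\|u\|$, and is a zero of $\Phi_\sigma$. By uniqueness,
\begin{equation}\label{eq:trick}
u(\sigma t,\cdot)=u^\sigma(t,\cdot)\qquad\text{for }1-\varepsilon\le\sigma\le1,\quad0\le t\le T .
\end{equation}
The right-hand side is a smooth function of $\sigma$ with values in $C^4$. Hence $f_i\in C^\infty(J;C^4([0,\ell_i]))$ for $J=(0,T]$. Now write \eqref{eq:pde} as
\begin{equation}\label{eq:ode}
\pa_x^4f_i=|\pa_xf_i|^4\big(h_i(x,\pa_xf_i,\pa_x^2f_i,\pa_x^3f_i)-\pa_tf_i\big).
\end{equation}
If $f_i\in C^\infty(J;C^m)$ with $m\ge4$, the right-hand side lies in $C^\infty(J;C^{m-3})$, and therefore $f_i\in C^\infty(J;C^{m+1})$. By induction, $f_i\in C^\infty(J\times[0,\ell_i])$.

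This proves everything that is needed for Theorem~\ref{teo:geo}.

\subsection{Smooth initial data}

Assume that $\gamma$ is smooth and satisfies the compatibility conditions of every order. We claim that, for each $N\ge1$, the derivative $\pa_t^Nu(t,\cdot)$ stays bounded in $C^4$ as $t\to0$. The claim gives $f_i\in C^\infty([0,T];C^4)$, and the induction based on \eqref{eq:ode} then applies with $J=[0,T]$.

Let $g=\sum_{m=1}^{2N+1}t^m\gamma^{[m]}$. By compatibility, $g\in X_T$, and near $t=0$ the components of $\Phi_1(g)$ are smooth functions multiplied by $t^{2N+1}$. Thus $\|\Phi_1(g)\|_{Y_\tau}=O(\tau^{2N})$ as $\tau\to0$. The restrictions of $u$ and $g$ to $[0,\tau]$ lie in a ball of $X_\tau$ whose radius does not depend on $\tau$. For small $\tau$, the map $\Psi_1$ is $\frac12$-Lipschitz on that ball by Lemma~\ref{lem:nonlin}. Since $u=\Psi_1(u)$ and $g=\Psi_1(g)+L^{-1}\Phi_1(g)$, we get
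\[
\|u-g\|_{X_\tau}\le2C_0\|\Phi_1(g)\|_{Y_\tau}=O(\tau^{2N}).
\]
Fix $x$ and $0\le j\le4$, and let $z(\sigma)$, $\sigma\in[1-\varepsilon,1]$, be a component of $\pa_x^j(u_i-g_i)(\sigma\tau,x)$. We have just shown that $\sup|z|=O(\tau^{2N})$, while $\|z\|_{C^{2N}}=O(1)$ by \eqref{eq:trick}. Both bounds are uniform in $x$. The Landau--Kolmogorov inequality on a fixed compact interval,
\[
\sup|z^{(N)}|\le C(\sup|z|)^{1/2}\|z\|_{C^{2N}}^{1/2},
\]
gives $z^{(N)}(1)=O(\tau^N)$. But $z^{(N)}(1)$ is the corresponding component of $\tau^N\pa_t^N\pa_x^j(u_i-g_i)(\tau,x)$, and $g$ is smooth. This proves the claim and completes the proof of Theorem~\ref{teo:pde}.\qed

\section{Solution of the geometric problem}\label{sec:geo}

\begin{proof}[Proof of Theorem \ref{teo:geo}]
Let $\ell_i$ be the length of $f_{0,i}$. The arc-length function $s_i(x)=\int_0^x|f_{0,i}'|$ is a $C^{4,\alpha}$-diffeomorphism onto $[0,\ell_i]$, and $\gamma_i=f_{0,i}\circ s_i^{-1}$ is a unit speed curve of class $C^{4,\alpha}$. Its curvature is $\gamma_i''$, so \eqref{eq:bcgeo} shows that $\gamma$ satisfies \eqref{eq:bclin} and \eqref{eq:bcthird}.

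Differentiating $|\gamma_i'|^2=1$ three times gives $\langle\gamma_i'''',\gamma_i'\rangle=-3\langle\gamma_i''',\gamma_i''\rangle$, which vanishes at both ends. By \eqref{eq:tang} and \eqref{eq:pde},
\begin{equation}\label{eq:ends}
G_i(\gamma_i)=-\nabla_s^2\kap_{0,i}+\psi_i\,\gamma_i'\qquad\text{at both ends of the curve.}
\end{equation}
We choose
\[
\psi_i=\varphi_{0,i}\,(1-x/\ell_i).
\]
Then \eqref{eq:cc} is exactly the hypothesis \eqref{eq:ccgeo}, and Theorem~\ref{teo:pde} provides a solution $f$ starting from $\gamma$. The curves $f_i(t,\ell_ix)$, $x\in[0,1]$, have all the required properties, with $\phi_i(x)=s_i^{-1}(\ell_ix)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:geosmooth}]
Now $s_i$ and $\gamma_i$ are smooth. The compatibility conditions of every order include those of order zero. Apply the last statement of Theorem~\ref{teo:pde} with the given $\psi_i$, and rescale to $[0,1]$ as above.
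\end{proof}

\begin{rem}
The freedom in $\psi_i$ is what allows us to keep the arc-length parametrization. In \cite{DLP}, $\psi_i$ vanishes wherever $\pa_x^2f_i=0$. By \eqref{eq:ends}, a datum of constant speed is then compatible only if the vectors $\nabla_s^2\kap_{0,i}(0)$ coincide. Under \eqref{eq:ccgeo} and (NC), this happens only when all $\varphi_{0,i}$ are zero. In the other cases the reduction to constant speed in \cite[Section~4]{DLP} needs an adjustment, which the term $\varphi_{0,i}(1-x/\ell_i)$ supplies.
\end{rem}

\appendix

\section{H\"older spaces}\label{sec:fs}

Let $Q=[0,T]\times[0,\ell]$ with $T\le1$, and recall that $\theta=\alpha/4$. The space $\Hol(Q)$ consists of the functions $u$ for which $u,\pa_xu,\dots,\pa_x^4u$ and $\pa_tu$ are continuous and the norm
\[
\|\pa_tu\|_\alpha+\|\pa_x^4u\|_\alpha+\sum_{j=0}^3\sup|\pa_x^ju|+\sum_{j=1}^3[\pa_x^ju]_{1+\theta-\frac j4,t}
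\]
is finite. This is the space used in \cite{DLP}.

\begin{lemma}\label{lem:interp}
Suppose that $\pa_tu$ and $\pa_x^4u$ exist on $Q$, that $\|u\|<\infty$, and that $u(0,\cdot)=0$. Then $u\in\Hol(Q)$ with norm at most $C\|u\|$, and \eqref{eq:small} holds. The constants do not depend on $T$.
\end{lemma}

\begin{proof}
If $I$ is an interval of length $r$, $w\in C^4(I)$ and $1\le j\le4$, then
\[
\sup_I|w^{(j)}|\le C\Big(r^{-j}\osc_Iw+r^{4-j}\sup_I|w''''|\Big).
\]
To see this, scale to $I=[0,1]$, subtract $w(0)$, and compare $w$ with its cubic Taylor polynomial, whose coefficients are controlled by its supremum.

Apply the inequality to $w=u(t,\cdot)-u(t',\cdot)$ on the subintervals of $[0,\ell]$ of length $r=\ell\delta^{1/4}$, where $\delta=|t-t'|$. Since $\osc_Iw\le\delta r^\alpha\|u\|$ and $|w''''|\le\delta^\theta\|u\|$, we obtain
\[
|\pa_x^ju(t,x)-\pa_x^ju(t',x)|\le C|t-t'|^{1+\theta-j/4}\|u\|,\qquad1\le j\le4 .
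\]
This gives all the required bounds on seminorms in $t$. Taking $t'=0$ gives $\sup|\pa_x^ju|\le CT^\theta\|u\|$ for $1\le j\le4$, and hence $[\pa_x^ju]_{\alpha,x}\le CT^\theta\|u\|$ for $j\le3$. Finally, $\sup|u|\le T\|u\|$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $H$ be a smooth compactly supported function on a Euclidean space. With respect to either of the norms $\|\cdot\|_\alpha$ and $|\cdot|_*$, the map $v\mapsto H(v)$ is smooth, with derivative $w\mapsto DH(v)w$. On each ball it is bounded and Lipschitz, with constants that do not depend on $T$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ denote either norm. The definitions give $\mathcal N(vw)\le C\mathcal N(v)\mathcal N(w)$ and $\mathcal N(H(v))\le C(1+\mathcal N(v))$, and the second bound also holds for each derivative of $H$. By Taylor's formula,
\[
H(v+w)-H(v)-DH(v)w=\int_0^1(1-r)D^2H(v+rw)(w,w)\,dr ,
\]
and the right-hand side has norm at most $C(1+\mathcal N(v)+\mathcal N(w))\mathcal N(w)^2$. This identifies the derivative, which is bounded on balls. Applying the argument to $DH,D^2H,\dots$ proves smoothness.
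\end{proof}

\end{document}
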